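# A short proof of Silvestrov's limit theorem for first-rare-event times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Silvestrov found a necessary and sufficient condition for the convergence of first-rare-event times of perturbed finite semi-Markov processes, and proved the corresponding functional limit theorem. We derive the whole theorem from one elementary inequality for the linear system $u=b+Mu$. Applied to the first-step equations, the inequality gives necessity and sufficiency together. Applied to the powers of $M$, it gives the finite-dimensional limits, the asymptotic independence and the tightness needed for the functional theorem. The proof also gives an explicit error bound and works under weaker hypotheses.

## 1. The theorem

For each small $\varepsilon>0$, let $(\eta_n,\kappa_n,\zeta_n)_{n\ge0}$ be a homogeneous Markov chain on $\{1,\dots,m\}\times[0,\infty)\times\{0,1\}$ whose transition law depends only on the first coordinate. Let $(\mathcal F_n)$ be its filtration. Here $\eta_n$ is the embedded chain, $\kappa_n$ is the duration of step $n$, and $\zeta_n=1$ marks a rare event at step $n$. The three coordinates of a step may depend on one another arbitrarily.

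We usually suppress $\varepsilon$. All limits are as $\varepsilon\to0$, and it suffices to take them along an arbitrary sequence. A subscript on $\mathsf P$ or $\mathsf E$ gives the value or the law of $\eta_0$. Put
$$
S_n=\kappa_1+\dots+\kappa_n,\qquad \nu=\min\{n\ge1:\zeta_n=1\},\qquad \xi_\varepsilon(t)=S_{\lfloor t\nu\rfloor},\qquad \xi_\varepsilon=\xi_\varepsilon(1).
$$
Let $P$ be the transition matrix of $(\eta_n)$. The standing assumptions of [1] are the following.

- **A.** $0<\max_i\mathsf P_i(\zeta_1=1)\to0$.
- **B.** There is a ring of states $i_0,i_1,\dots,i_N=i_0$, containing every state, such that $\liminf P_{i_{k-1}i_k}>0$ for $k=1,\dots,N$.
- **C.** $\mathsf P_i(\kappa_1>\delta\mid\zeta_1=1)\to0$ for all $i$ and $\delta>0$. (This probability is read as $0$ if $\mathsf P_i(\zeta_1=1)=0$.)

By B, the matrix $P$ is irreducible for small $\varepsilon$. It may be periodic, and it need not converge. Let $\pi$ be its stationary distribution and let $p=\mathsf P_\pi(\zeta_1=1)$. Let $\theta_\varepsilon$ be a sum of $\lfloor1/p\rfloor$ independent variables, each distributed as $\kappa_1$ under $\mathsf P_\pi$. Call a random variable in $[0,\infty)$ *nontrivial* if it is not almost surely zero.

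- **D.** $\theta_\varepsilon$ converges in distribution to a nontrivial limit $\theta_0$.

Under D, define $A(s)$ by $\mathsf Ee^{-s\theta_0}=e^{-A(s)}$. As a limit of row sums of an i.i.d. array, $\theta_0$ is infinitely divisible. Hence there is a nonnegative Lévy process $\theta_0(\cdot)$ with $\mathsf Ee^{-s\theta_0(t)}=e^{-tA(s)}$.

Write $\Rightarrow$ for convergence in distribution, and $\mathbb D$ for the space of càdlàg functions on $[0,\infty)$ with the Skorokhod $J_1$ topology.

**Theorem** (Silvestrov [1, Theorem 1]). *Assume A, B and C.*

1. *If $\xi_\varepsilon$ converges in distribution to a nontrivial limit for some family of initial distributions, then D holds. Conversely, D implies such convergence for every family of initial distributions.*
2. *In this case the limit has Laplace transform $1/(1+A(s))$.*
3. *Moreover, for every family of initial distributions, $(\xi_\varepsilon(t))_{t\ge0}\Rightarrow(\theta_0(t\nu_0))_{t\ge0}$ in $\mathbb D$, where $\nu_0$ is exponential with mean $1$ and independent of $\theta_0(\cdot)$.*

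### Earlier proofs

Results of this kind for geometric sums go back to Kovalenko [2]. Silvestrov and Drozdenko [3] and Drozdenko [4] proved versions of parts 1 and 2 for a fixed or convergent matrix $P$. They cut the path into regeneration cycles to obtain geometric random sums.

The full theorem is due to Silvestrov [1], and the subject is developed further in his monograph [5]. The proof in [1] is the simplest proof of the full theorem known to me. It uses nine lemmas and a separate functional limit theorem for $S_n$, and has four main stages:

- It splits $S_n$ by state and proves a law of large numbers for the occupation counts.
- It extracts a subsequential Lévy limit for each state and identifies their sum through an auxiliary i.i.d. sequence.
- It constructs a tilted chain for each Laplace parameter, compares stationary distributions, and proves necessity by a case analysis.
- It proves asymptotic independence and assembles the pieces using the theory of compositions of càdlàg processes from [6].

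### What is new

The contribution is a proof based on a single inequality, Lemma 1, used twice. It needs no regeneration cycles, splitting by state, tilted chains, eigenvalue perturbation, or functional limit theorem for i.i.d. sums. Necessity needs no separate argument.

The proof also gives two things not contained in [1]. One is the non-asymptotic bound (4). The other is that A–C can be replaced by the weaker condition W of Section 3, which allows the number of states to grow and the mixing to slow down.

Several ingredients are classical. Averaging first-step equations against $\pi$ is standard in the perturbation method of Korolyuk and Turbin [7]. Solving Poisson's equation by mean hitting times belongs to the theory of Kemeny and Snell [8], and the formula used here appears in Ortner [9, Theorem 2]. Corollary 2 is an exponential approximation in the spirit of Aldous [10].

Besides elementary Markov chain theory, Prokhorov's theorem and the continuous mapping theorem, we use two textbook results.

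**Continuity theorem** [11, XIII.1]. Laplace transforms determine laws. Nonnegative variables $Z_\varepsilon$ converge in distribution to a nontrivial limit if and only if $\mathsf Ee^{-sZ_\varepsilon}\to L(s)\in(0,1)$ for all $s>0$, with $L(0+)=1$. The limit then has transform $L$. Likewise, nonnegative random vectors converge in distribution if their joint transforms converge to that of a random vector.

**Aldous's criterion** ([12]; [13, Theorems 16.10 and 16.11]). Let the finite-dimensional distributions of real càdlàg processes $X_\varepsilon$ converge to those of a càdlàg process $X$. Suppose that $X_\varepsilon(\tau_\varepsilon+h_\varepsilon)-X_\varepsilon(\tau_\varepsilon)\to0$ in probability for all uniformly bounded stopping times $\tau_\varepsilon$ of $X_\varepsilon$ and all positive constants $h_\varepsilon\to0$. Then $X_\varepsilon\Rightarrow X$ in $\mathbb D$.

## 2. The inequality

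In this section $P$ is any finite irreducible stochastic matrix, with stationary row vector $\pi$. Inequalities and absolute values are entrywise, and $\mathbf 1$ is the column of ones. Let
$$
T_k=\min\{n\ge0:\eta_n=k\},\qquad H=\max_{i,k}\mathsf E_iT_k .
$$
Fix a matrix $M$ with $0\le M\le P$, and put
$$
a=1-\pi M\mathbf 1\in[0,1].
$$
One may think of $M$ as the chain with killing, and of $a$ as the stationary probability of being killed in one step.

**Lemma 1.** *Let $a>0$, and let the vectors $u,b\ge0$ satisfy $u=b+Mu$. Then*
$$
\min_i u_i\le\frac{\pi b}{a}\le\max_i u_i
\qquad\text{and}\qquad
\max_iu_i-\min_iu_i\le2H\,\pi b .
$$

*Proof.* Put $R=P-M\ge0$ and $g=u-Pu=b-Ru$. Stationarity gives $\pi g=0$, so $\pi b=\pi Ru$. The row vector $\pi R$ is nonnegative with total mass $a$. Thus $\pi b/a$ is a weighted mean of the $u_i$, which is the first claim. Also,
$$
\pi|g|\le\pi b+\pi Ru=2\pi b .
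$$

Let $h_k$ be the vector with entries $h_k(i)=\mathsf E_iT_k\in[0,H]$. Conditioning on the first step shows that $h_k-Ph_k$ equals $1$ at every $i\ne k$. Its $\pi$-mean is zero, so it equals $1-1/\pi_k$ at $k$. Hence $w=\sum_k\pi_kg_kh_k$ satisfies
$$
w-Pw=(\pi g)\mathbf 1-g=-g .
$$
So $P(u+w)=u+w$, and $u+w$ is constant by irreducibility. Therefore
$$
|u_i-u_j|=|w_i-w_j|\le H\,\pi|g|\le2H\,\pi b .\qquad\square
$$

**Corollary 2.** *For every state $i$ and every $n\ge0$,*
$$
\bigl|(M^n\mathbf 1)_i-(1-a)^n\bigr|\le4Ha .
$$

*Proof.* If $a=0$, then $M=P$ and the claim is trivial. Otherwise put $x_n=\pi M^n\mathbf 1$, and apply Lemma 1 to
$$
u=M^n\mathbf 1,\qquad b=M^n(\mathbf 1-M\mathbf 1)\ge0 .
$$
Since $u\le\mathbf 1$, the first claim gives $\pi b\le a$. By the second, the interval $[\min u,\max u]$ has length at most $2Ha$.

This interval contains both $x_n$ and $\pi b/a=(x_n-x_{n+1})/a$. Hence
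$$
|x_{n+1}-(1-a)x_n|\le2Ha^2 .
$$
As $x_0=1$, iteration gives $|x_n-(1-a)^n|\le2Ha^2\sum_{j\ge0}(1-a)^j=2Ha$. Finally, $|(M^n\mathbf 1)_i-x_n|\le2Ha$, because both numbers lie in the same interval. $\square$

## 3. Proof of the theorem

Put
$$
\varphi(s)=\mathsf E_\pi e^{-s\kappa_1},\qquad
A_\varepsilon(s)=\frac{1-\varphi(s)}{p},\qquad
\beta(s)=\mathsf E_\pi\bigl[e^{-s\kappa_1}\mid\zeta_1=1\bigr]\in(0,1].
$$
We use A–C only through the following consequence.

- **W.** For small $\varepsilon$, $P$ is irreducible and $p>0$. Moreover, $p\to0$, $Hp\to0$, and $\beta(s)\to1$ for every $s\ge0$.

To check W, note that B gives a constant $c>0$ such that, for small $\varepsilon$ and from any state, the chain goes round the ring in the next $N$ steps with probability at least $c$. Thus $\mathsf P_i(T_k>jN)\le(1-c)^j$, and $H\le N/c$. Since all $\pi_i>0$, condition A gives $0<p\to0$. Finally, the law of $\kappa_1$ under $\mathsf P_\pi(\,\cdot\mid\zeta_1=1)$ is a mixture of the finitely many conditional laws in C, so $\beta(s)\to1$.

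Under W we have $\nu<\infty$ almost surely, because a state with $\mathsf P_i(\zeta_1=1)>0$ is visited infinitely often.

For $s\ge0$ and $z\in\{0,1\}$, we apply Section 2 to the matrix
$$
M_{ij}=\mathsf E_i\bigl[e^{-s\kappa_1}(1-z\zeta_1);\ \eta_1=j\bigr]. \tag{1}
$$
It satisfies $0\le M\le P$, and
$$
a=1-\varphi(s)+zp\beta(s)=p\bigl(A_\varepsilon(s)+z\beta(s)\bigr). \tag{2}
$$

### Parts 1 and 2

Take $z=1$, and let $u_i=\mathsf E_ie^{-s\xi_\varepsilon}$ and $b_i=\mathsf E_i[\zeta_1e^{-s\kappa_1}]$. Conditioning on the first step gives $u=b+Mu$, and $\pi b=p\beta(s)\le p$. For any initial distribution $q$, the number $\mathsf E_qe^{-s\xi_\varepsilon}$ is a weighted mean of the $u_i$. So Lemma 1 and (2) give
$$
\left|\mathsf E_qe^{-s\xi_\varepsilon}-\frac{\beta(s)}{\beta(s)+A_\varepsilon(s)}\right|\le2Hp. \tag{3}
$$
For $x\ge0$ and $0<\beta\le1$,
$$
0\le\frac1{1+x}-\frac\beta{\beta+x}=\frac{(1-\beta)x}{(1+x)(\beta+x)}\le1-\beta .
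$$
Therefore, whether or not D holds,
$$
\boxed{\ \sup_q\left|\mathsf E_qe^{-s\xi_\varepsilon}-\frac1{1+A_\varepsilon(s)}\right|\le2Hp+1-\beta(s)\longrightarrow0 .\ } \tag{4}
$$

For the i.i.d. sum we have
$$
\mathsf Ee^{-s\theta_\varepsilon}=\bigl(1-pA_\varepsilon(s)\bigr)^{\lfloor1/p\rfloor}=e^{-A_\varepsilon(s)}+o(1). \tag{5}
$$
Indeed, $(1-px)^{\lfloor1/p\rfloor}-e^{-x}\to0$ uniformly in $x\in[0,1/p]$. The convergence is uniform on bounded intervals, and both terms are at most $e^{-x/2}$ once $p\le1/2$.

Both $x\mapsto1/(1+x)$ and $x\mapsto e^{-x}$ are homeomorphisms from $[0,\infty)$ onto $(0,1]$ that send $0$ to $1$. By (5) and the continuity theorem, D is equivalent to
$$
A_\varepsilon(s)\to A(s)\in(0,\infty)\quad\text{for all }s>0,\qquad\text{with }A(0+)=0, \tag{6}
$$
and then $\mathsf Ee^{-s\theta_0}=e^{-A(s)}$.

Now fix any family of initial distributions. By (4) and the continuity theorem, convergence of $\xi_\varepsilon$ to a nontrivial limit is also equivalent to (6), and the limit then has transform $1/(1+A(s))$. Since (6) does not involve the initial distributions, parts 1 and 2 follow.

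### Part 3

Assume D, hence (6), and fix any family of initial distributions. Put
$$
X_\varepsilon(t)=S_{\lfloor t/p\rfloor},\qquad V_\varepsilon=p\nu,\qquad\text{so that}\qquad \xi_\varepsilon(t)=X_\varepsilon(tV_\varepsilon).
$$

**Step 1: one block of steps.** Let $n=n_\varepsilon$ be nonnegative integers with $pn\to t\in[0,\infty)$. Then, for $s\ge0$ and $z\in\{0,1\}$,
$$
\mathsf E_i\Bigl[e^{-sS_n}\prod_{j=1}^n(1-z\zeta_j)\Bigr]\longrightarrow e^{-t(A(s)+z)}\qquad\text{uniformly in }i. \tag{7}
$$
To see this, note that the left side is $(M^n\mathbf 1)_i$ for the matrix (1). By (2), (6) and W, we have $a/p\to A(s)+z$, where $A_\varepsilon(0)=A(0)=0$. Hence $Ha\to0$ and $(1-a)^n\to e^{-t(A(s)+z)}$. Corollary 2 now gives (7).

**Step 2: finite-dimensional distributions.** Let $0=t_0<t_1<\dots<t_k$, let $s_1,\dots,s_k\ge0$, and let $0\le l\le k$. Block $r$ consists of the steps $j$ with $\lfloor t_{r-1}/p\rfloor<j\le\lfloor t_r/p\rfloor$. The event $\{V_\varepsilon>t_l\}$ says that the first $l$ blocks contain no rare event.

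Apply the Markov property at the start of each block, beginning with the last. Use (7) with $z=1$ for $r\le l$ and with $z=0$ for $r>l$. All factors lie in $[0,1]$ and (7) is uniform in the starting state, so
$$
\mathsf E\Bigl[\mathbb 1_{\{V_\varepsilon>t_l\}}\prod_{r=1}^ke^{-s_r(X_\varepsilon(t_r)-X_\varepsilon(t_{r-1}))}\Bigr]
\longrightarrow e^{-t_l}\prod_{r=1}^ke^{-(t_r-t_{r-1})A(s_r)}. \tag{8}
$$
Taking all $s_r=0$ shows that $V_\varepsilon\Rightarrow\nu_0$. Taking $l=0$ shows that the finite-dimensional distributions of $X_\varepsilon$ converge to those of $\theta_0(\cdot)$.

**Step 3: convergence in $\mathbb D$.** Let $\tau=\tau_\varepsilon$ and $h=h_\varepsilon\to0$ be as in Aldous's criterion. Put $\sigma=\lfloor\tau/p\rfloor$ and $n=\lfloor h/p\rfloor+1$. Then $\sigma$ is a stopping time of the chain, because $\{\sigma\le j\}=\{\tau<(j+1)p\}\in\mathcal F_j$. Also,
$$
0\le X_\varepsilon(\tau+h)-X_\varepsilon(\tau)\le S_{\sigma+n}-S_\sigma .
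$$
Since $pn\to0$, the strong Markov property and (7) with $t=z=0$ give
$$
\mathsf Ee^{-(S_{\sigma+n}-S_\sigma)}\ge\min_i\mathsf E_ie^{-S_n}\to1 .
$$
So the increment tends to $0$ in probability, and $X_\varepsilon\Rightarrow\theta_0(\cdot)$ in $\mathbb D$.

**Step 4: independence.** Both coordinates of $(V_\varepsilon,X_\varepsilon)$ converge, so these pairs are tight. Let $(V,X)$ be a subsequential limit. Then $V$ is exponential and $X$ is a Lévy process, so $V$ has no atoms and $X$ has no fixed discontinuities. The bounded functional in (8) is therefore almost surely continuous at $(V,X)$, and its expectation at $(V,X)$ equals the right side of (8).

Any $t>0$ can be included in the grid as $t_l$. Thus, conditionally on $\{V>t\}$, the process $X$ has the law of $\theta_0(\cdot)$ for every $t$. Hence $V$ and $X$ are independent. This identifies every subsequential limit, so
$$
(V_\varepsilon,X_\varepsilon)\Rightarrow(\nu_0,\theta_0(\cdot)),\qquad\text{with independent coordinates.}
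$$

**Step 5: rescaling time.** The map $(v,x)\mapsto x(v\,\cdot)$ from $(0,\infty)\times\mathbb D$ to $\mathbb D$ is continuous. Indeed, let $v_n\to v>0$ and $x_n\to x$. By the definition of $J_1$ convergence, there are increasing homeomorphisms $\lambda_n$ of $[0,\infty)$ with $\lambda_n(t)\to t$ and $x_n(\lambda_n(t))\to x(t)$ locally uniformly. The homeomorphisms $\mu_n(t)=\lambda_n(vt)/v_n$ then satisfy
$$
\mu_n(t)\to t,\qquad x_n(v_n\mu_n(t))=x_n(\lambda_n(vt))\to x(vt),
$$
again locally uniformly.

Since $\nu_0>0$ almost surely, the continuous mapping theorem gives
$$
\xi_\varepsilon(\cdot)=X_\varepsilon(V_\varepsilon\,\cdot)\Rightarrow\theta_0(\nu_0\,\cdot)\quad\text{in }\mathbb D .
$$
This completes the proof. $\blacksquare$

## 4. A remark on the hypotheses

The argument used only W, and every estimate was uniform in the starting state. So all three parts of the theorem hold with W in place of A–C, even if the finite state space depends on $\varepsilon$.

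The requirement $Hp\to0$ says that the time needed to reach any state is small compared with the rare-event time scale $1/p$. It cannot be relaxed to boundedness of $Hp$, as the following example shows.

Take two states with $P_{12}=P_{21}=\varepsilon$, and let $\kappa_n=\varepsilon$. Independently of the move, let a step carry a rare event with probability $2\varepsilon$ if it starts in state $1$, and with probability $0$ if it starts in state $2$. Then $p=\varepsilon$, $Hp=1$, $\beta(s)\to1$ and $A_\varepsilon(s)\to s$, so D holds. However,
$$
\mathsf E_2e^{-s\xi_\varepsilon}=\mathsf E_2e^{-s\varepsilon T_1}\cdot\mathsf E_1e^{-s\xi_\varepsilon}
\qquad\text{and}\qquad
\mathsf E_2e^{-s\varepsilon T_1}\to\frac1{1+s}.
$$
Hence, for $s>0$, the transforms of $\xi_\varepsilon$ from the two starting states cannot both tend to $1/(1+s)$.
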